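\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\1}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\large\bf Uniqueness in law and strong solutions of\\ stochastic models with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general Yamada--Watanabe--Engelbert theorem of Kurtz characterizes existence and pointwise uniqueness for a stochastic model by strong existence and joint uniqueness in law. We show that the word ``joint'' can be omitted when the constraints equate functionals of the output with stochastic integrals against Brownian and Poisson noise. Only the terminal values of the integrals need be determined by the output, so the result covers Volterra equations with arbitrary kernels. The integrals must have moments of all orders and, if there are jumps, satisfy an exponential or Carleman condition. Counterexamples show that no finite number of moments is enough, even for Brownian noise, and that with jumps Carleman's condition is the exact threshold for the growth of the moments.

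\medskip\noindent{\bf Key words:} strong solution, uniqueness in law, joint uniqueness in law, pathwise uniqueness, compatible solutions, stochastic Volterra equations, moment problem

\medskip\noindent{\bf MSC 2020 Subject Classification:} Primary: 60H20. Secondary: 60G05, 60H10, 44A60.
\end{abstract}

\section{Introduction and main theorem}

This paper sharpens the main theorem of Kurtz (2014). A model, in the sense of that paper, prescribes the distribution $\nu$ of an input $Y$ and places constraints on the joint distribution of $Y$ and an output $X$. Both take values in Polish spaces. A solution is \emph{strong} if $X=F(Y)$ a.s.\ for a Borel function $F$. \emph{Pointwise uniqueness} means that two solutions with the same input agree almost surely. \emph{Joint uniqueness in law} means that all solutions give the same distribution to $(X,Y)$, and \emph{uniqueness in law} that they give the same distribution to $X$. Theorem 1.5 of Kurtz (2014), which extends results of Yamada and Watanabe (1971), Jacod (1980) and Engelbert (1991), says that existence and pointwise uniqueness hold if and only if there is a strong solution and joint uniqueness in law holds.

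Proofs of weak uniqueness often identify only the distribution of $X$, so one would like to omit the word ``joint.'' This cannot be done for every model. Let $W$ be a Brownian motion, and require that $X=W$ or $X=-W$ and that $X$ not anticipate the increments of $W$. The solutions are $X=\zeta W$ with $\zeta$ a sign independent of $W$. All of them are Brownian motions, and two of them are strong.

The word can be omitted for pathwise equations with no adaptedness requirement (Kurtz (2007), Proposition 2.10) and, by a theorem of Cherny (2002), for It\^o equations. Cherny's theorem was extended to stochastic partial differential equations by Ondrej\'at (2004), Qiao (2010), Rehmeier (2021), Tappe (2021), and Criens and Ritter (2022). Criens (2021) treats one-dimensional equations driven by processes with independent increments. These extensions rely on the fact that the stochastic integral in the equation can be recovered, as a process, from the solution.

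This is no longer so for an equation with memory such as
\begin{equation}\label{volt}
X_t=g(t)+\int_0^tb(t,s,X)\,ds+\int_0^t\sigma(t,s,X)\,dW_s .
\end{equation}
For each $t$ the equation involves a martingale $r\mapsto\int_0^r\sigma(t,s,X)\,dW_s$, and the solution shows only its terminal value. For instance, $\int_0^t(1+\log(s/t))\,dW_s$ does not change when a linear function is added to $W$. Likewise, a scalar process driven by two Brownian motions through two different kernels need not determine the two contributions separately. Hamaguchi (2023), working with completely monotone kernels, asks whether Cherny's theorem holds for Volterra equations. We treat arbitrary families of constraints on terminal values and determine how much integrability is needed.

The input will be $Y=(Y_0,W,N)$, with independent components. Here $Y_0$ takes values in a Polish space, and $W$ is a finite or countable family of independent standard Brownian motions, with $H$ the corresponding $\ell^2$ space. Let $U$ be Polish, and let $\lambda$ be a $\sigma$-finite measure on $(0,\infty)\times U$ such that each $\lambda(\{t\}\times U)$ is $0$ or $1$. Let $D$ be the countable set of times at which it is $1$. Then $N$ consists of a Poisson random measure with intensity $\lambda$ on $D^c\times U$, together with one independent atom with distribution $\lambda|_{\{t\}\times U}$ for each $t\in D$. We write $\tilde N=N-\lambda$. Either $W$ or $N$ may be absent.

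The output takes values in a Polish space $S_1$ with a filtration $\{\B_t\}$ of sub-$\sigma$-algebras of the Borel sets. Put $\F^X_t=X^{-1}\B_t$, and let $\F_t$ be generated by $\F_t^X$, $Y_0$, and the noise $(W,N)$ up to time $t$. The pair $(X,Y)$ is \emph{compatible} if, for each $t\ge0$, the increments of the noise after $t$ are independent of $\F_t$. For our inputs, this is the compatibility condition of Kurtz (2014) for these filtrations. By Lemma 2.10 of that paper, pointwise uniqueness of compatible solutions is pathwise uniqueness in the usual sense.

Let $\mathcal P$ be the predictable $\sigma$-algebra of $\{\B_t\}$ on $(0,\infty)\times S_1$. An \emph{integrand} is a pair $(\sigma,c)$, where $\sigma(t,x)\in H$ is $\mathcal P$-measurable and $c(t,x,u)\in\R$ is $\mathcal P\otimes\B(U)$-measurable and \emph{centered}, that is, $\int_{\{t\}\times U}c\,d\lambda=0$ for $t\in D$. The letter $K$ denotes finite constants. A class $\K$ of distributions on $S_1$ is \emph{hereditary} if $\mu\in\K$ and $\mu'\le K\mu$ imply $\mu'\in\K$. Almost sure conditions on $X$ and conditions of the form $E[\varphi(X)]<\infty$, $\varphi\ge0$, define hereditary classes.

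\begin{definition}{\rm
A \emph{linear model} is given by a hereditary class $\K$, a $\B_0$-measurable function $a$, and an arbitrary family of Borel functions $A_i:S_1\to\R$ and integrands $(\sigma_i,c_i)$. Put
\[Q_i(x)=\int_0^\infty|\sigma_i(t,x)|^2dt+\int c_i(t,x,u)^2\lambda(dt,du).\]
A \emph{solution} is a compatible pair $(X,Y)$ such that the distribution of $X$ is in $\K$, $a(X)=Y_0$ a.s., and for each $i$, almost surely, $Q_i(X)<\infty$ and
\begin{equation}\label{lin}
A_i(X)=\int_0^\infty\sigma_i(t,X)\,dW_t+\int c_i(t,X,u)\,\tilde N(dt,du).
\end{equation}}
\end{definition}

The word ``linear'' refers only to the way the noise enters. The dependence on $X$ is arbitrary. The following condition involves only the distribution of $X$.

\begin{condition}\label{cond}
For each $i$, $E[Q_i(X)]<\infty$, $A_i(X)$ has moments of all orders, and at least one of the following holds:
\begin{itemize}
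\item[i)] Almost surely, $\int_{\{|c_i|>1\}}e^{\epsilon|c_i(t,X,u)|}\lambda(dt,du)<\infty$ for some $\epsilon>0$.
\item[ii)] $\sum_{n\ge1}\|A_i(X)\|_{2n}^{-1}=\infty$ (Carleman's condition).
\end{itemize}
\end{condition}

For Brownian noise, or bounded jumps, (i) is automatic.

\begin{theorem}\label{main}
Suppose that a linear model has a solution satisfying Condition \ref{cond}. Then uniqueness in law implies joint uniqueness in law, and the following are equivalent:
\begin{itemize}
\item[a)] Pointwise uniqueness holds.
\item[b)] There is a strong solution, and joint uniqueness in law holds.
\item[c)] There is a strong solution, and uniqueness in law holds.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
The theorem has a local form. Let $\mu$ be the distribution of a solution satisfying Condition \ref{cond}, and suppose that no other solution has a distribution bounded by a multiple of $\mu$. Then exactly one joint solution measure has marginal $\mu$. To see this, replace $\K$ by the class of distributions bounded by multiples of $\mu$.}
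\end{remark}

\begin{corollary}\label{corv}
Consider continuous $\R^d$-valued solutions of (\ref{volt}), where $g$ is continuous and $b(t,\cdot,\cdot)$ and $\sigma(t,\cdot,\cdot)$ are predictable for each $t$. Suppose that
\[|b(t,s,x)|+|\sigma(t,s,x)|\le k(t,s)(1+|x(s)|),\]
where for each $T$,
\[\sup_{t\le T}\int_0^tk(t,s)^2ds<\infty,\qquad\lim_{h\to0}\sup_{t\le T}\int_{(t-h)\vee0}^tk(t,s)^2ds=0.\]
Then uniqueness in law implies joint uniqueness in law. Together with strong existence, it implies pathwise uniqueness.
\end{corollary}

No continuity, nondegeneracy or invertibility is assumed, and $k$ may be any locally square integrable convolution kernel. When the integrals can be recovered from the solution, Condition \ref{cond} can be arranged by stopping (Example \ref{obs}). In general, neither its moment requirement nor its growth requirement can be relaxed.

\begin{theorem}\label{sharp}
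In each of the following classes there is a linear model for which uniqueness in law holds and there are two distinct strong solutions.
\begin{itemize}
\item[a)] Models driven by a finite-dimensional Brownian motion with $E[Q_i(X)^p]<\infty$ for all $i$. Here $p<\infty$ is arbitrary.
\item[b)] Models driven by a time-homogeneous Poisson random measure with $E[Q_i(X)]<\infty$ and $\|A_i(X)\|_{2n}\le m_n$ for all $i$ and $n$. Here $\{m_n\}$ is any positive, nondecreasing sequence with $\sum_n1/m_n<\infty$.
\end{itemize}
\end{theorem}

The main new step is in Section \ref{secM}. There we show that uniqueness in law determines the joint distribution of $X$ and the unobserved martingales in (\ref{lin}). Section \ref{secY} passes from these martingales to the noise and completes the proof of Theorem \ref{main}. Section \ref{secE} proves Corollary \ref{corv} and Theorem \ref{sharp}.

\section{The distribution of the integrals}\label{secM}

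In this section and the next we assume uniqueness in law, and that the common distribution $\mu$ of the outputs satisfies Condition \ref{cond}. Call a compatible pair $(X,Y)$ \emph{dominated} if $a(X)=Y_0$ and the distribution of $X$ is bounded by a multiple of $\mu$.

The triples $(A_i,\sigma_i,c_i)$ lie in the separable space
\[L^2(\mu)\times L^2(dt\otimes\mu;H)\times L^2(\lambda\otimes\mu).\]
Choose a countable dense subfamily, indexed by $i=1,2,\ldots$. For a dominated pair, the constraints in this subfamily imply all the others. Let
\[M^i_t=\int_0^t\sigma_i\,dW+\int_{(0,t]\times U}c_i\,d\tilde N,\qquad M=(M^1,M^2,\ldots).\]
Approximating the integrands by elementary ones, with summable $L^2$ errors, gives a single Borel version $M_t(x,y)$ that is valid for all dominated pairs. It depends only on the information up to time $t$, and $M_\infty-M_t$ is a.s.\ a fixed function of $X$ and the increments of the noise after $t$. Since $\K$ is hereditary, we have the following principle:
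\begin{equation}\label{princ}
\parbox{0.8\textwidth}{A dominated pair with $M^i_\infty=A_i(X)$ for $i=1,2,\ldots$ is a solution, so its output has distribution $\mu$.}
\end{equation}

\begin{lemma}\label{lawM}
The distribution of $(X,M)$ is the same for all solutions.
\end{lemma}

We need two preliminary lemmas. A measure $\rho$ on $\R$ satisfies Carleman's condition if $\sum_n(\int z^{2n}d\rho)^{-1/(2n)}=\infty$. A finite measure on $\R^d$ whose coordinate marginals satisfy this condition is determined by its moments (Nussbaum (1965); see also de Jeu (2003)).

\begin{lemma}\label{tails}
For every solution and every $i$, $\sup_t|M^i_t|$ and $[M^i]_\infty$ have moments of all orders. For each $t$, the conditional distribution of $M^i_t$ given $\F^X_t$ almost surely satisfies Carleman's condition.
\end{lemma}

\begin{proof}
Since $E[Q_i(X)]<\infty$, $M^i$ is a square integrable martingale with terminal value $A_i(X)$. The first statement follows from the Doob and Burkholder inequalities.

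Under (ii), Jensen's and Markov's inequalities show that the inequality
\[E[(M_t^i)^{2n}|\F^X_t]\le4^nE[A_i(X)^{2n}]\]
fails with probability at most $4^{-n}$. The second statement then follows from the Borel--Cantelli lemma.

Under (i), consider the predictable functional of $X$
\[R^\epsilon_t=\frac{\epsilon^2}2\int_0^t|\sigma_i|^2ds+\int_{(0,t]\times U}(e^{\epsilon|c_i|}-1-\epsilon|c_i|)\,d\lambda .\]
Almost surely it is finite for some rational $\epsilon>0$. Let $M'$ and $R'$ be defined like $M^i$ and $R^\epsilon$, but with the integrand multiplied by $\1_{\{R^\epsilon_s\le n\}}$. Then $R'\le n$, and $\exp(\pm\epsilon M'-R')$ are supermartingales by It\^o's formula. On the event $\{R^\epsilon_t\le n\}\in\F^X_t$ we have $M'_t=M^i_t$, so
\begin{equation}\label{expb}
E[\cosh(\epsilon M^i_t)\1_{\{R^\epsilon_t\le n\}}]\le e^n .
\end{equation}
Countably many such events cover almost all outcomes. Thus the conditional distribution a.s.\ has an exponential moment, and this implies Carleman's condition.
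\end{proof}

The point of (\ref{expb}) is that $R^\epsilon$ is a function of $X$. Even if $M^i_t$ has heavy tails, it has light tails once $X$ is known up to time $t$.

We now regard solutions as measures on the space of pairs $(x,y)$, and write $GP$ for the measure with density $G$ with respect to $P$.

\begin{lemma}\label{mom}
Let $P^1$ and $P^2$ be solutions, and let $G\ge0$ be bounded and $\F_s$-measurable. If $GP^1$ and $GP^2$ have the same $X$-marginal, then for every $t\ge s$ they agree on $\F^X_t\vee\sigma(M_t)$.
\end{lemma}

\begin{proof}
We first show that for every monomial $p$ in finitely many variables, every $t\ge s$, and every bounded $\B_t$-measurable $g$,
\begin{equation}\label{momeq}
E^1[Gg(X)p(M_t)]=E^2[Gg(X)p(M_t)].
\end{equation}
We use induction on the degree. Degree zero is covered by the hypothesis.

Suppose that (\ref{momeq}) holds for a monomial $q$, and let $r>s$. Letting $t\uparrow r$ shows that the signed measures $Gq(M_{r-})P^1$ and $Gq(M_{r-})P^2$ agree on $\bigvee_{t<r}\F^X_t$. Consequently,
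\begin{equation}\label{left}
E^1[Gk(X)q(M_{r-})]=E^2[Gk(X)q(M_{r-})]
\end{equation}
whenever $k$ is $\bigvee_{t<r}\B_t$-measurable and both products are integrable.

Apply It\^o's formula to $p(M)$ on $(t,\infty)$. In multi-index notation, with $c=(c_1,c_2,\ldots)$ and $A=(A_1,A_2,\ldots)$, it gives
\begin{align*}
E^j[Gg(X)p(M_t)]={}&E^j[Gg(X)p(A(X))]\\
&-\frac12\sum_{i,l}\int_t^\infty E^j[Gg(X)\langle\sigma_i,\sigma_l\rangle(r,X)\,\partial_i\partial_lp(M_{r-})]\,dr\\
&-\sum_{|\gamma|\ge2}\frac1{\gamma!}\int_{(t,\infty)\times U}E^j[Gg(X)c(r,X,u)^\gamma\partial^\gamma p(M_{r-})]\,\lambda(dr,du).
\end{align*}
Indeed, by Lemma \ref{tails} the stochastic integrals against $M$ are martingales. The absolute values of the other terms in It\^o's formula are bounded by a polynomial in finitely many of the $\sup_r|M^i_r|$ and $[M^i]_\infty$. This justifies replacing $N$ by $\lambda$ and applying Fubini's theorem.

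The first term on the right does not depend on $j$, by hypothesis. The remaining expectations involve monomials of lower degree and predictable functions of $X$. By (\ref{left}) they do not depend on $j$, for almost every $r$ or $(r,u)$. This proves (\ref{momeq}).

Fix $d$, and let $\rho^j(x,\cdot)$ be a regular version of
\[B\mapsto E^j[G\1_B(M^1_t,\ldots,M^d_t)|\F^X_t].\]
By (\ref{momeq}), $\rho^1(x,\cdot)$ and $\rho^2(x,\cdot)$ have the same moments for $\mu$-a.e.\ $x$. Since $G$ is bounded, Lemma \ref{tails} shows that their marginals satisfy Carleman's condition. Hence they are equal.
\end{proof}

The next argument follows the familiar passage from one-dimensional to finite-dimensional distributions for martingale problems (Ethier and Kurtz (1986), Theorem 4.4.2). Here $M_s$ carries everything that the constraints remember of the noise before time $s$.

\medskip
\begin{proof}{\bf [of Lemma \ref{lawM}]}
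Let $P^1$ and $P^2$ be solutions, and let $0=t_0<t_1<\cdots$. Write $s=t_n$ and $Z=(M_{t_0},\ldots,M_{t_n})$. We prove by induction on $n$ that $P^1$ and $P^2$ agree on $\mathcal G=\F^X_s\vee\sigma(Z)$. This is clear for $n=0$. Assuming it for $n$, we claim that
\begin{equation}\label{XZ}
(X,Z)\mbox{ has the same distribution under $P^1$ and $P^2$.}
\end{equation}
Given the claim, Lemma \ref{mom} applies to every bounded $G=G(Z)\ge0$, and with $t=t_{n+1}$ it completes the induction. The statements (\ref{XZ}), for all $n$ and all choices of times, prove the lemma.

To prove the claim, let $\kappa(X,Z;\cdot)$ be the conditional distribution under $P^1$, given $\mathcal G$, of the noise up to time $s$. Let $(X,Y)$ have distribution $P^2$. Using an independent uniform variable, sample a new noise on $[0,s]$ from $\kappa(X,Z(X,Y);\cdot)$. Define $Y'$ to have initial component $Y_0$, this new noise up to time $s$, and the increments of $Y$ afterwards. Let $P'$ be the distribution of $(X,Y')$.

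By the induction hypothesis, the triple consisting of $X$ (on $\B_s$), $Z(X,Y)$ and the new noise has the same distribution as the corresponding triple under $P^1$. Therefore $P'=P^1$ on $\F_s$, and $Z(X,Y')=Z(X,Y)$ a.s. The new noise is a function of $\F_s$-measurable variables and the independent uniform variable. So for $r\ge s$ the increments after $r$ remain independent of the past at time $r$. Together with $P'=P^1$ on $\F_s$, this shows that $Y'$ has distribution $\nu$ and that $(X,Y')$ is compatible. Moreover,
\[M_\infty(X,Y')=M_s(X,Y)+(M_\infty-M_s)(X,Y)=A(X).\]
Thus $P'$ is a solution, and it gives $(X,Z)$ the same distribution as $P^2$ does.

For $G=G(Z)$ with $0\le G\le1$, set
\[P''=GP'+(1-G)P^1 .\]
This measure agrees with $P^1$ on $\F_s$. Since $G$ is $\F_s$-measurable, under each summand the increments after $r\ge s$ have the prescribed distribution and are independent of $\F_r$. So $P''$ is compatible with input distribution $\nu$. It satisfies the constraints, and its $X$-marginal is at most $2\mu$. By (\ref{princ}), that marginal is $\mu$. Hence $GP^1$, $GP'$ and $GP^2$ have the same $X$-marginal, which proves (\ref{XZ}).
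\end{proof}

\section{From the integrals to the noise}\label{secY}

We follow Cherny (2002) in splitting the noise into a part that the integrals use and a part that they ignore. As in Criens (2021), the ignored part is removed by a change of measure. Filtrations are augmented in the usual way, which preserves the independence of future increments.

Let $(\theta,\psi)$ be an integrand such that $\psi>-1$, $\psi$ is bounded, and $\int|\theta|^2dt+\int|\psi|\,d\lambda$ is bounded. The stochastic exponential of $\int\theta\,dW+\int\psi\,d\tilde N$ is
\[\E_t(\theta,\psi)=\exp\Big\{\int_0^t\theta\,dW-\frac12\int_0^t|\theta|^2ds-\int_{(0,t]\times U}\psi\,d\lambda\Big\}\prod_{(s,u)\in N,\ s\le t}(1+\psi(s,X,u)).\]
It is a positive martingale, bounded in $L^2$. Call $(\theta,\psi)$ a \emph{test pair} if, in addition, it does not depend on $x$ and $\inf(1+\psi)>0$.

Expectations of $\E_\infty(\theta,\psi)$ over test pairs determine the distribution of the noise. To see this, let $\varphi$ be bounded and vanish outside a set of finite $\lambda$-measure that involves only finitely many times in $D$. Take $1+\psi=e^\varphi$ off $D$, and $1+\psi=e^\varphi/\int_{\{t\}\times U}e^\varphi d\lambda$ at $t\in D$. Then $\E_\infty(\theta,\psi)$ is a constant multiple of $\exp\{\int\theta\,dW+\int\varphi\,dN\}$, and uniqueness for Laplace transforms applies.

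\begin{lemma}\label{noise}
For each test pair there is a Borel function $\Phi$ such that
\[E[f(X)\E_\infty(\theta,\psi)]=E[f(X)\Phi(X,M)]\]
for every solution and every bounded Borel $f$.
\end{lemma}

\begin{proof}
\emph{Step 1: splitting the exponential.} Let $\bar\theta(t,x)$ be the orthogonal projection of $\theta(t)$ on the closed span of the $\sigma_i(t,x)$, $i\ge1$, and put $\theta^\perp=\theta-\bar\theta$. Both are predictable, by the Gram--Schmidt procedure.

With $c=(c_1,c_2,\ldots)$, let
\[V=\{(t,x,u):c(t,x,u)\ne0\mbox{ or }t\in D\}.\]
Consider $\lambda\otimes\mu$ on $V$, and the $\sigma$-algebra generated by $\mathcal P$ and $c$. The measure is $\sigma$-finite on this $\sigma$-algebra, because the sets $\{|c_i|>1/n\}$ and $\{t\}\times S_1\times U$, $t\in D$, have finite measure. So there is a regular conditional distribution $\kappa(t,x,z;du')$ of $u$ given $\mathcal P$ and $c=z$. It is carried by $\{u':c(t,x,u')=z\}$ for almost every $(t,x,z)$.

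For a $\mathcal P\otimes\B(U)$-measurable $F$, put
\[\bar F(t,x,u)=\1_V(t,x,u)\int F(t,x,u')\,\kappa(t,x,c(t,x,u);du').\]
If $F$ is nonnegative or integrable, then for $\mu$-a.e.\ $x$,
\begin{equation}\label{cond1}
\int_U\1_VF\,\lambda(dt,du)=\int_U\bar F\,\lambda(dt,du)\quad\mbox{as measures in }t.
\end{equation}
To check this, disintegrate $\lambda(dt,du)=\Lambda(dt)\lambda_t(du)$ with $\Lambda$ finite. The functions $\int\1_VF\,d\lambda_t$ and $\int\bar F\,d\lambda_t$ are predictable and have the same $\Lambda\otimes\mu$-integral over every predictable set. They therefore agree almost everywhere.

Define $h$ by
\[1+\psi=(1+\bar\psi)(1+h).\]
The functions $1+\bar\psi$ and $1+h$ are bounded above and bounded away from zero. We have $h=\psi$ off $V$, and $\bar h=0$ a.e. By (\ref{cond1}), for $\mu$-a.e.\ $x$ the functions $\bar\psi$ and $h$ are centered, $\int(|\bar\psi|+|h|)\,d\lambda\le K$, and $\int\bar\psi\,d\lambda+\int h\,d\lambda=\int\psi\,d\lambda$. Hence
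\begin{equation}\label{fact}
\E_\infty(\theta,\psi)=\E_\infty(\bar\theta,\bar\psi)L_\infty,\qquad L=\E(\theta^\perp,h).
\end{equation}

\emph{Step 2: the first factor is a function of $(X,M)$.} The atoms of $N$ that lie in $V$ occur exactly at the jump times of $M$ and at the times in $D$. At such an atom $c=\Delta M_t$, and $\bar\psi$ depends on $u$ only through $c$. So the product in $\E_\infty(\bar\theta,\bar\psi)$ is a function of $(X,M)$.

Next, $\int_0^t\sigma_i\,dW$ is the $L^2$ limit, as $\epsilon\to0$, of
\[M^i_t-\sum_{s\le t}\Delta M^i_s\1_{\{|\Delta M^i_s|>\epsilon\}}+\int_{(0,t]\times U}c_i\1_{\{|c_i|>\epsilon\}}\,d\lambda .\]
Also, $\bar\theta$ is a limit in $L^2(dt\otimes\mu;H)$ of finite sums of terms $g(x)\1_{(s,t]}\sigma_i$, with $g$ bounded and $\B_s$-measurable. (Project on the span of finitely many $\sigma_i$, truncate the coefficients, and approximate them by elementary processes.) All approximation errors depend only on $\mu$. Passing to subsequences, we obtain one Borel function $\Phi$ such that $\E_\infty(\bar\theta,\bar\psi)=\Phi(X,M)$ a.s.\ for every solution.

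\emph{Step 3: the second factor does not affect $(X,M)$.} Take a solution under a measure $P$, and enlarge the space in two ways. Attach independent uniform marks to the atoms of $N$, and add an independent Poisson random measure $N^\circ$ with intensity $\lambda$ on $D^c\times U$. Enlarge the filtration progressively by the marks and by $N^\circ$.

Let $\tau=\tau_n=\inf\{t:L_t>n\}$ and $\hat P=L_\tau P$. The density is bounded, because $1+h$ is. We apply Girsanov's theorem (Jacod and Shiryaev (2003), Theorems III.3.11 and III.3.17). Under $\hat P$,
\[W'_t=W_t-\int_0^{t\wedge\tau}\theta^\perp ds\]
is a Brownian motion, $N$ has compensator $(1+h\1_{\{t\le\tau\}})\lambda$, the marks are still uniform, and the compensator of $N^\circ$ is unchanged.

Define $N'$ as follows. For each atom $(t,u)$ of $N$ with $(t,X,u)\in V$, use its mark to replace $u$ by a sample from $\kappa(t,X,c(t,X,u);\cdot)$. Delete the other atoms of $N$, and add those atoms $(t,u)$ of $N^\circ$ for which $(t,X,u)\notin V$. Then $N'$ has at most one atom at each time, and exactly one at each time in $D$.

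Let $F$ be the indicator of a set of finite $\lambda$-measure. Under $\hat P$, the compensator of $\int_UF\,N'(dt,du)$ is
\[\int_U\bar F\,(1+h\1_{\{t\le\tau\}})\,\lambda(dt,du)+\int_U\1_{V^c}F\,\lambda(dt,du)=\int_UF\,\lambda(dt,du).\]
Here we used (\ref{cond1}) for $F$ and for $\bar Fh$, whose conditional expectation is $\bar F\bar h=0$. Thus $N'$ has compensator $\lambda$, and the exponentials of test pairs formed from $(W',N')$ are $\hat P$-martingales. It follows that, conditionally on the past at time $t$, the increments of $(W',N')$ after $t$ have the prescribed distribution. Since $L_0=1$, $Y'=(Y_0,W',N')$ has distribution $\nu$, and $(X,Y')$ is a dominated pair.

The integrals have not changed. For the Brownian part, this holds because $\theta^\perp$ is orthogonal to every $\sigma_i$. For the jump part, the atoms of $N$ and $N'$ at which $c\ne0$ have the same times and the same values of $c$. So the compensated integrals of $c_i\1_{\{|c_i|>\epsilon\}}$ agree, and we let $\epsilon\to0$. Hence $M(X,Y')=M(X,Y)$ $\hat P$-a.s.

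By (\ref{princ}), $(X,Y')$ is a solution under $\hat P$. Lemma \ref{lawM} now gives
\[E[f(X)\Phi(X,M)L_{\tau_n}]=E[f(X)\Phi(X,M)].\]
As $n\to\infty$, $L_{\tau_n}\to L_\infty$ in $L^2$, and $\Phi(X,M)\in L^2$. The lemma follows from (\ref{fact}).
\end{proof}

\begin{proof}{\bf [of Theorem \ref{main}]}
Assume uniqueness in law. By Lemmas \ref{lawM} and \ref{noise}, $E[f(X)\E_\infty(\theta,\psi)]$ has the same value for all solutions. These expectations determine the distribution of $(X,W,N)$, and $Y_0=a(X)$. So joint uniqueness in law holds. In particular, (b) and (c) are equivalent. Since a solution exists, (a) and (b) are equivalent by Theorem 1.5 of Kurtz (2014).
\end{proof}

\section{Examples and sharpness of the moment conditions}\label{secE}

\begin{proof}{\bf [of Corollary \ref{corv}]}
Equation (\ref{volt}) is a linear model, with one constraint for each $t$ and each coordinate of
\[A_t(x)=x(t)-g(t)-\int_0^tb(t,s,x)\,ds.\]
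Let $X$ be a solution and $p\ge2$. Put $\tau_R=\inf\{t:|X_t|\ge R\}$ and $f(t)=\|X_t\1_{\{t<\tau_R\}}\|_p^2$. The Burkholder, Minkowski and Cauchy--Schwarz inequalities give, for $t\le T$,
\[f(t)\le K+K\int_0^tk(t,s)^2f(s)\,ds,\]
with $K$ independent of $R$. By the assumptions on $k$, we can choose $\beta$ so that
\[K\sup_{t\le T}\int_0^tk(t,s)^2e^{-\beta(t-s)}ds\le\frac12.\]
Since $f$ is bounded, it follows that $\sup_{t\le T}e^{-\beta t}f(t)\le2K$. Letting $R\to\infty$ gives $\sup_{t\le T}\|X_t\|_p<\infty$. Hence $\int_0^t|\sigma(t,s,X)|^2ds$ and $A_t(X)$ have moments of all orders, and Condition \ref{cond} holds.
\end{proof}

\begin{example}\label{obs}{\rm
Suppose that $D$ is empty, and consider any family of equations of the form
\begin{equation}\label{seen}
Z_t(X)=\int_0^t\sigma\,dW+\int_{(0,t]\times U}c\1_{\{|c|\le1\}}\,d\tilde N+\int_{(0,t]\times U}c\1_{\{|c|>1\}}\,dN,\quad t\ge0.
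\end{equation}
Here $Z$ is a Borel map into the cadlag functions, and $q_t=\int_0^t|\sigma|^2ds+\int_{(0,t]\times U}(1\wedge c^2)\,d\lambda$ is required to be finite. For $\tau=t\wedge\inf\{s:q_s\ge n\}$ and Borel sets $C\subset\{|z|>1\}$, impose the constraints
\begin{align*}
Z_\tau-\sum_{s\le\tau}\Delta Z_s\1_{\{|\Delta Z_s|>1\}}&=\int_0^\tau\sigma\,dW+\int_{(0,\tau]\times U}c\1_{\{|c|\le1\}}\,d\tilde N,\\
\sum_{s\le\tau}\1_C(\Delta Z_s)-\int_{(0,\tau]\times U}\1_C(c)\,d\lambda&=\int_{(0,\tau]\times U}\1_C(c)\,d\tilde N .
\end{align*}
Taken over all $t$, $n$ and $C$, they are equivalent to (\ref{seen}). They have $Q_i\le n$ and $|c_i|\le1$, so Condition \ref{cond} holds, by the argument for (\ref{expb}). Thus Theorem \ref{main} needs no moment assumption for It\^o equations with or without jumps, or for analytically weak formulations of stochastic partial differential equations.

The same is true of the equation $X_t=g(t)+\int_0^tk(t-s)\,dZ_s$, $dZ=b\,dt+\sigma\,dW$, with a single nonzero scalar kernel $k\in L^2_{\rm loc}$, required to hold for almost every $t$. By the stochastic Fubini theorem, this equation is equivalent to $\int_0^\cdot(X_s-g(s))\,ds=k*Z$. The map $z\mapsto k*z$ on $C[0,\infty)$ is continuous, and it is injective by Titchmarsh's theorem. It therefore has a Borel range and a Borel inverse, so $Z$ is a Borel function of $X$.}
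\end{example}

The last two examples prove Theorem \ref{sharp}. Like the example of Tsirelson (1975), each uses a recursion over times $2^k$, $k\in\Z$, that has no first step. The recursion leaves one sign $\zeta$ free. Since $\zeta$ is $\F_t$-measurable for every $t>0$, compatibility makes it independent of the noise. The work is to ensure that it does not affect the distribution of $X$.

\begin{example}{\rm
We prove part (a). The output will have to announce certain products of hidden signs correctly, because each announcement may later be checked at random. The device is borrowed from zero-knowledge proofs (Goldreich, Micali and Wigderson (1991)). We may assume $p\ge3$. Fix an integer $q>6p$.

\emph{The input.} Consider the graph with vertices $(k,l)$, $k\in\Z$, $l\in\{1,2\}$, in which both vertices at level $k$ are joined to both vertices at level $k+1$. Let $E_k$ be the set of these four edges. Attach a $q$-dimensional Brownian motion $B^e=(B^{e,1},\ldots,B^{e,q})$ to each edge and a standard normal variable $\xi_k$ to each level, all independent. Select the vertex $(k,1)$ if $\xi_k>0$ and $(k,2)$ otherwise. The selected vertices and the edges between them form the \emph{path}.

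The following steps take place, in order, during $(2^k,2^{k+1})$.
\begin{enumerate}
\item $B^e$ is generated on $[0,1]$, for $e\in E_k$.
\item The output announces signs $d(k,1)$, $d(k,2)$ and $\epsilon_k$.
\item $\xi_k$ is generated.
\item $B^e$ is continued on $[1,\infty)$, for $e\in E_{k-1}$.
\end{enumerate}
Each piece is obtained from one $4q$-dimensional Brownian motion $W$ by a Wiener integral and a deterministic time change on its own subinterval. Stochastic integrals against $B^e$ are then integrals against $W$, with the same quadratic variation.

\emph{The model.} Besides the signs, the output contains numbers $\hat\xi_k$, continuous functions $Z^{e,j}$ on $[0,\infty)$, and numbers $y^{e,j}$. In the filtration $\{\B_t\}$, $\hat\xi_k$ is revealed at the end of step 3, $Z^{e,j}(r)$ when $B^e(r)$ is generated, and $y^{e,j}$ at the end of step 4 for $e$. One linear constraint is $\hat\xi_k=\xi_k$, so the path can be read from the output.

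Put $T^e=1$ for edges off the path, and $T^e=\inf\{r\ge1:\min_jZ^{e,j}(r)\le0\}$ for edges on it. Omitting the indices $e$ and $j$, the other linear constraints are
\begin{equation}\label{herm}
y=\int_0^TdB(r),\qquad y^3-3Ty=\int_0^T3(Z(r)-r)\,dB(r).
\end{equation}
The class $\K$ requires that $E[Q_i(X)^p]<\infty$ for all $i$, that $Z$ be constant after $T$, and that
\begin{align}
d(v)&=\prod_{e\ni v}\prod_j\sgn y^{e,j}\quad\mbox{for each vertex $v$ off the path},\label{audit}\\
\epsilon_k&=\epsilon_{k-1}\,d(k,1)\,d(k,2).\label{rec}
\end{align}

\emph{The solutions.} For the first constraint in (\ref{herm}), $Q_i=T$. So any solution has $E[T^3]<\infty$, and hence $E\int_0^T(B^2-r)^2dr<\infty$. Comparing (\ref{herm}) with It\^o's formula for $B^3-3rB$ gives $\int_0^T(Z-B^2)\,dB=0$. By the isometry, $Z(r)=B(r\wedge T)^2$. In particular, for an edge on the path, $T^e$ is the first time after $1$ at which a coordinate of $B^e$ vanishes.

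Put
\[s(e)=\prod_j\sgn B^{e,j}(1),\qquad d^*(v)=\prod_{e\ni v}s(e),\qquad\pi_k=\prod_{e\in E_k}s(e).\]
Constraint (\ref{audit}) says that $d(v)=d^*(v)$ when $v$ is off the path. For $v$ at level $k$, the event $\{d(v)\ne d^*(v)\}$ is determined before $\xi_k$ is generated. Given this event, $v$ would be off the path with probability $1/2$. Hence $d=d^*$ a.s.

Since $d^*(k,1)d^*(k,2)=\pi_{k-1}\pi_k$, (\ref{rec}) says that $\zeta=\epsilon_k\pi_k$ does not depend on $k$. Every solution therefore has the form $X=F(\zeta,W)$, for a fixed function $F$ and a sign $\zeta$ independent of $W$.

Conversely, $F(1,W)$ and $F(-1,W)$ are adapted, distinct, and satisfy the almost sure constraints. A Brownian motion has no zero in $[1,r]$ with probability $\frac2\pi\arcsin r^{-1/2}\le r^{-1/2}$. So $P\{T>r\}\le r^{-q/2}$ for $r\ge1$, and $E[T^{3p}]<\infty$. For the second constraint in (\ref{herm}), $Q_i\le KT(T^2+\sup_{r\le T}B(r)^4)$, which is in $L^p$ by the H\"older and Burkholder inequalities. Thus both are strong solutions.

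\emph{Uniqueness in law.} For each edge on the path, exactly one coordinate of $B^e$ vanishes at $T^e$, almost surely. Replace that whole coordinate by its negative. The signs $\sgn B^{e,j}(1)$ are independent fair signs. They are independent of the $\xi_k$ and of the processes $B^{e,j}\sgn B^{e,j}(1)$, and these determine which coordinates are replaced. So the replacement preserves the joint distribution of the $B^e$ and $\xi_k$.

It leaves $\hat\xi$, $Z$ and $y$ unchanged, because the replaced coordinates have $y=0$. It leaves $d^*$ unchanged, because each vertex meets zero or two edges of the path. It reverses every $\pi_k$, because each $E_k$ contains one edge of the path. Hence it turns $F(1,W)$ into $F(-1,W)$. These two have the same distribution, and so does every solution.}
\end{example}

\begin{example}{\rm
We prove part (b). First we construct a symmetric distribution $\rho$ on $\Z$, with characteristic function $\phi$, such that
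\begin{equation}\label{band}
\Big(\sum_kk^{2n}\rho(k)\Big)^{1/(2n)}\le Km_n,\qquad\phi(\theta)=0\ \mbox{ if }\ {\rm dist}(\theta,2\pi\Z)\ge\frac\pi2 .
\end{equation}
We use the infinite convolution from the proof of the Denjoy--Carleman theorem. Let $a_j=\delta/m_j$ for $j\ge1$ and $a_0=a_1$, with $\delta>0$ so small that $2\sum_{j\ge0}a_j<\pi/2$. Take $\rho(k)$ proportional to
\[g(k)=\prod_{j\ge0}\Big(\frac{\sin a_jk}{a_jk}\Big)^2,\qquad g(0)=1.\]
The numbers $g(k)$ are summable, and they are the Fourier coefficients of a distribution supported in $[-2\sum a_j,2\sum a_j]$. By Fourier inversion, $\phi$ is a multiple of the density of that distribution on $[-\pi,\pi]$. Also $k^{2n}g(k)\le(m_n/\delta)^{2n}(a_0k)^{-2}$ for $k\ne0$. This proves (\ref{band}).

\emph{The model.} Let $N$ have marks $(r,u,v)\in(0,\infty)\times\Z^2$ and intensity $dt\,dr\,\rho(du)\rho(dv)$. For $k\in\Z$, let
\[I_k=(2^k,2^{k+1}),\qquad R_k=\{(t,r,u,v):t\in I_k,\ r\le(2^{k+1}-t)^{-1}\}.\]
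The set $R_k$ has infinite measure, but finite measure up to any time in $I_k$. So $N$ has a first atom in $R_k$. Let $T_k$ be its time, and let $(\alpha_k,\beta_k)$ be its last two coordinates. The $\alpha_k$ and $\beta_k$ are independent with distribution $\rho$, and they are independent of the $T_k$.

The output is a sequence $(\tau_k,Z_k,\epsilon_k)\in I_k\times\Z\times\{-1,1\}$. The event $\{\tau_k\le t\}$ is revealed at time $t$, and $(Z_k,\epsilon_k)$ at time $2^{k+1}$. The class $\K$ requires that $\epsilon_k=(-1)^{Z_k}\epsilon_{k-1}$. The other constraints are
\begin{align*}
\1_{\{\tau_k\le s\}}&=N(R_k\cap\{t\le\tau_k\wedge s\}),\qquad s\in I_k\mbox{ rational},\\
Z_k&=\int_{R_k}(u+2v)\1_{\{t\le\tau_k\}}\,d\tilde N-\int_{R_{k-1}}u\1_{\{t\le\tau_{k-1}\}}\,d\tilde N .
\end{align*}
After subtracting compensators, the constraints in the first line have the form (\ref{lin}), with $A_i$ and $Q_i$ bounded. They hold exactly when $\tau_k=T_k$. Since $\rho$ is symmetric, the second line then says that
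\[Z_k=\alpha_k-\alpha_{k-1}+2\beta_k .\]
Its $Q_i$ is integrable, since $\lambda(R_k\cap\{t\le T_k\})$ is exponentially distributed. By (\ref{band}), after multiplying each constraint by a positive constant, we have $\|A_i(X)\|_{2n}\le m_n$ for all $n$.

\emph{The solutions.} The recursion says that $\zeta=(-1)^{\alpha_k}\epsilon_k$ does not depend on $k$, so $\zeta$ is independent of $N$. The choices $\zeta=1$ and $\zeta=-1$ give two strong solutions. The output is a function of $(T_k,Z_k)_{k\in\Z}$ and $\epsilon_0=\zeta(-1)^{\alpha_0}$. For uniqueness in law, it is therefore enough to show that $(-1)^{\alpha_0}$ is a fair sign independent of the $Z_k$.

For real $\theta_k$, all but finitely many zero,
\[E\Big[(-1)^{\alpha_0}e^{i\sum_k\theta_kZ_k}\Big]=\prod_k\phi(2\theta_k)\,\phi(\theta_k-\theta_{k+1}+\pi\1_{\{k=0\}}).\]
Suppose that this product is nonzero. By (\ref{band}), the first factors give integers $n_k$, all but finitely many zero, with $|\theta_k-n_k\pi|<\pi/4$. The second factors then force $n_k-n_{k+1}+\1_{\{k=0\}}$ to be even for every $k$. These integers sum to $1$, a contradiction. So the expectation always vanishes, as required.}
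\end{example}

The last two examples show that Theorem \ref{main} is sharp within the class of linear models. They are not Volterra equations with continuous coefficients, and we do not know whether the linear growth assumption in Corollary \ref{corv} can be removed for that smaller class.

\end{document}
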